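# Approximate Nash Equilibria Below One-tenth: The Threshold for One-dimensional Polymatrix Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy profile is an $\epsilon$-Nash equilibrium when no unilateral deviation is worth more than $\epsilon$. Recent work has asked for the value of $\epsilon$ at which finding one in a polymatrix game becomes intractable. With two actions per player, the problem is known to be PPAD-hard below $0.088$ and solvable in polynomial time at $0.191$. Here we study polymatrix games in which each action affects the other players linearly through a single number, a class that contains all two-action games. We prove that the threshold for this class is exactly $(3\sqrt3-5)/2\approx 0.0981$, and that the threshold for well-supported equilibria is exactly $1/3$.

## 1 Introduction

In a polymatrix game, each player chooses one action, uses it in a bimatrix game against each opponent, and collects the sum of the payoffs. Finding an exact Nash equilibrium is PPAD-complete [4, 3], and so two relaxations have been studied. An *$\epsilon$-Nash equilibrium* ($\epsilon$-Nash) asks that each player's mixed strategy loses at most $\epsilon$ compared with a best response. An *$\epsilon$-well-supported Nash equilibrium* ($\epsilon$-WSNE) asks the same of every action that is played. Rubinstein [11] proved that both problems remain hard for some small constant $\epsilon$. On the positive side, Deligkas, Fearnley, Savani, and Spirakis [6] find a $(\frac12+\delta)$-Nash in polynomial time for every $\delta>0$.

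Explicit lower bounds were given by Deligkas, Fearnley, Hollender, and Melissourgos [5]. For two-action games, they proved that $\frac13$ is the threshold for $\epsilon$-WSNE, and that finding an $\epsilon$-Nash is PPAD-hard when $\epsilon<2\sqrt{73}-17\approx0.088$. They asked for the intractability thresholds of polymatrix games, and pointed to two gaps. For $\epsilon$-Nash, the bounds are far apart even with two actions. For $\epsilon$-WSNE with more than two actions, they had only the trivial upper bound of $1$. Recently, Kanellopoulos and Melissourgos [9] improved the upper bound for two-action $\epsilon$-Nash from $\frac15$ to $0.191$.

**Our contribution.** We determine both thresholds for *one-dimensional* polymatrix games. In these games every action carries a number, which we call its signal, and the payoffs of the other players are affine in that number. There is no restriction on the number of actions or on the interaction graph. The class contains every two-action polymatrix game. It also contains the linear-quadratic network games studied in economics [1, 2], with finitely many effort levels. Let
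$$\epsilon^*=\frac{3\sqrt3-5}{2}\approx 0.0981 .$$
We prove the following for one-dimensional games.

- An $(\epsilon^*+\delta)$-Nash can be found in time polynomial in the size of the game and $1/\delta$ (Theorem 5).
- For every constant $\epsilon<\epsilon^*$, finding an $\epsilon$-Nash is PPAD-complete, even with at most three actions per player (Theorem 12).
- A $(\frac13+\delta)$-WSNE can be found in time polynomial in the size of the game and $1/\delta$, which matches the lower bound of [5] (Theorem 14).

The first result lowers the bound for two-action polymatrix games from $0.191$ to $0.0981$. Treating each type as a player, as in [9], it does the same for two-player Bayesian games with two actions. The second result is, to our knowledge, the first improvement on $0.088$ for unrestricted polymatrix games. We do not determine the threshold for unrestricted games. Nor do we completely close the gap for games with exactly two actions, where the range from $0.088$ to $0.0981$ remains open.

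One step of our algorithm resembles a technique of Fearnley, Goldberg, Savani, and Sørensen [7], who improved the $\frac23$-WSNE algorithm of Kontogiannis and Spirakis [10] for bimatrix games. They showed that the bad cases of that algorithm have a rigid structure. Such a case either contains a matching pennies sub-game, or can be repaired by shifting a fraction $t$ of the probability, with $t$ chosen to balance two opposing losses. We apply a shift of this kind to sets of strategy profiles in a many-player game.

The procedure that we repair is a form of constraint propagation, related to the $\frac13$-WSNE algorithm of [5] and to the generalized circuit algorithm of [9]. Our lower bound has the same overall design as the reductions from Pure-Circuit in [5].

Section 2 contains the definitions, and Section 3 explains the ideas informally. Section 4 presents the algorithm. Section 5 summarizes its analysis, which occupies Sections 6 to 8. Section 9 proves the lower bound, and Section 10 treats well-supported equilibria.

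## 2 Definitions

A *polymatrix game* has $n$ players. Player $i$ has a finite set $A_i$ of *actions* and a rational matrix $P^{ij}$ for each $j\ne i$. Her payoff under the pure profile $(a_1,\dots,a_n)$ is $\sum_{j\neq i}P^{ij}(a_i,a_j)$. As in [5, 6], this total payoff lies in $[0,1]$ for every player and every pure profile.

A *mixed strategy* is a probability distribution over $A_i$. The *regret* of a strategy is the payoff of a best response minus the payoff of that strategy. A strategy with regret at most $\epsilon$ is an *$\epsilon$-best response*. A profile is an *$\epsilon$-Nash* if every player's mixed strategy is an $\epsilon$-best response. It is an *$\epsilon$-WSNE* if every action played with positive probability is an $\epsilon$-best response.

**Definition 1.** A polymatrix game is *one-dimensional* if there are functions $\sigma_j:A_j\to\mathbb R$ and $\alpha^{ij},\beta^{ij}:A_i\to\mathbb R$ such that, for all $i\ne j$,
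$$P^{ij}(a,b)=\alpha^{ij}(a)+\beta^{ij}(a)\cdot\sigma_j(b).$$
We call $\sigma_j(b)$ the *signal* of action $b$.

Such games are easy to recognize, because any non-constant row of any matrix $P^{ij}$ can serve as $\sigma_j$. We rescale so that the smallest signal of each player is $0$ and the largest is $1$. If all of these rows are constant, then we let $\sigma_j$ be any map onto $\{0,1\}$, duplicating an action if necessary.

The signal $\sigma_i(\mathbf y)$ of a mixed strategy $\mathbf y$ is its expected signal. When the signals of the players are $\mathbf x\in[0,1]^n$, action $a$ gives player $i$ the expected payoff
$$v_i(a,\mathbf x)=\sum_{j\ne i}\bigl(\alpha^{ij}(a)+\beta^{ij}(a)\cdot x_j\bigr).$$
We extend $v_i$ linearly to mixed strategies, and we speak of regrets and best responses *against* $\mathbf x$.

Every vertex of $[0,1]^n$ comes from a pure profile, so $v_i$ takes values in $[0,1]$ on the whole cube. It follows that $\sum_j|\beta^{ij}(a)|\le1$, and hence
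$$|v_i(a,\mathbf x)-v_i(a,\mathbf x')|\le\|\mathbf x-\mathbf x'\|_\infty. \tag{1}$$

Let $F_i^\epsilon(\mathbf x)$ be the set of signals of the mixed $\epsilon$-best responses of player $i$ against $\mathbf x$. This is a linear image of a non-empty polytope, so it is a non-empty closed interval.

A *box* is a set $B=\prod_i[l_i,u_i]$ with $0\le l_i\le u_i\le 1$. Its *width* is $\max_i(u_i-l_i)$.

**Definition 2.** A box $B$ is *$\epsilon$-safe* if $F_i^\epsilon(\mathbf x)$ meets $[l_i,u_i]$ for every player $i$ and every $\mathbf x\in B$.

Throughout the paper we use the function
$$\phi(w)=\frac{w(1-w)}2 .$$

## 3 Outline

A safe box is a promise that everyone can afford to keep. As long as the other players keep their signals in the box, each player can do so too, with regret at most $\epsilon$. The whole cube is safe, and a safe box of width $0$ gives an $\epsilon$-Nash. This suggests a simple procedure: start with the cube, and move its faces inwards in small steps for as long as it stays safe.

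We will see that this procedure succeeds when $\epsilon>\frac18$. The same constant appears in the work of Goldberg, Marmolejo-Cossío, and Wu [8] on large two-action games, where probabilities are set linearly in the payoff difference. To go below $\frac18$, we examine how the procedure fails.

**Matching pennies.** Consider matching pennies with payoffs $0$ and $1$, where the signal is the probability of heads. Give both players the interval of width $W$ centred at $\frac12$. Within this box one action can be better than the other by $W$, while the interval forces probability at least $\frac{1-W}2$ onto the worse action. So the box is $\epsilon$-safe exactly when $\phi(W)\le\epsilon$.

For $\epsilon=\frac1{10}$, the safe widths are roughly those above $0.724$ and those below $0.276$. Narrow safe boxes exist, but a band of unsafe widths separates them from the cube. We will show that, in every game, the procedure can only stall at widths $W$ with $\phi(W)$ close to or above $\epsilon$. In particular, it never stalls once it is below the band, until the box is essentially a point.

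**Shifting probabilities.** To cross the band we take one large step. A player with signal $s$ who reassigns a fraction $t$ of her probability can reach any signal in $[(1-t)s,\,(1-t)s+t]$. We keep only those signals that can be reached in this way from *every* point of her interval $[l,u]$. These are the signals in
$$[(1-t)u,\ (1-t)l+t].$$
In the example, $t=0.42$ turns $[0.138,0.862]$ into a tiny interval around $\frac12$.

The new box is safe because a shift can be answered by a shift. If all of a player's opponents reassign a fraction $t$ of their probability, then she can keep her regret small by reassigning a fraction $t$ of her own.

**Our approach.** We shrink, shift once, and shrink again. If $t$ is too small, then the shifted box may be empty. If $t$ is too large, then it may be unsafe, or too wide to have crossed the band. The constant $\epsilon^*$ is the point at which a single $t$ avoids both problems.

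## 4 Our Algorithm

We first show how to work with safe boxes, and then give the three procedures that form the algorithm.

**Testing a box.** Fix a box $B$. The mixed strategies of player $i$ with signal in $[l_i,u_i]$ form a non-empty polytope. Let $Y_i$ be its set of vertices. The polytope is a simplex cut by two parallel hyperplanes, so each vertex uses at most two actions, and $Y_i$ can be listed in polynomial time. For each $c\in A_i$, consider the following linear program in the variables $z$ and $\mathbf x$:
$$
\begin{aligned}
\textbf{Maximize: }\quad & z\\
\textbf{Subject to: }\quad & z\le v_i(c,\mathbf x)-v_i(\mathbf y,\mathbf x) &&\mathbf y\in Y_i\\
& l_j\le x_j\le u_j && 1\le j\le n.
\end{aligned}
$$

**Proposition 3.** *We can decide in polynomial time whether a box is $\epsilon$-safe.*

*Proof.* Against $\mathbf x$, the least regret of a strategy with signal in $[l_i,u_i]$ is
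$$\max_{c\in A_i}\ \min_{\mathbf y\in Y_i}\ \bigl(v_i(c,\mathbf x)-v_i(\mathbf y,\mathbf x)\bigr).$$
So $B$ is $\epsilon$-safe if and only if the program has value at most $\epsilon$ for all $i$ and $c$. ∎

**Proposition 4.** *Given an $\epsilon$-safe box of width $W$, we can find an $(\epsilon+2W)$-Nash in polynomial time.*

*Proof.* Let $\mathbf x$ be a corner of the box, and give each player $i$ the strategy in $Y_i$ that does best against $\mathbf x$. By safety, its regret against $\mathbf x$ is at most $\epsilon$. The signals of these strategies form a point $\mathbf x'$ of the box, so $\|\mathbf x-\mathbf x'\|_\infty\le W$. By (1), each regret against $\mathbf x'$ is at most $\epsilon+2W$. ∎

**Shrinking a box.** Let $B$ be an $\epsilon$-safe box whose endpoints are multiples of $\gamma>0$. A *move* picks a player with $l_i<u_i$, and either increases $l_i$ by $\gamma$ or decreases $u_i$ by $\gamma$. The routine $\mathrm{Shrink}(B,\epsilon,\gamma)$ makes moves that leave the box $\epsilon$-safe, until no such move exists. It makes at most $n/\gamma$ moves, and finding each one takes at most $2n$ safety tests.

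**The three procedures.** Given $\delta>0$, let $N=\max(20,\lceil7/\delta\rceil)$ and $\eta=1/N$. Let $t$ be a multiple of $\eta$ within distance $\eta$ of $1-1/\sqrt3\approx0.4226$, so that $\frac13\le t\le\frac12$. Define
$$E(t)=\max\left\{\phi\Bigl(\frac t{1-t}\Bigr),\ \phi\Bigl(\frac t{2-t}\Bigr)\right\},\qquad \epsilon_1=E(t)+\eta,\qquad \epsilon_2=E(t)+4\eta .$$

- **Procedure 1: shrink the cube.** Compute $B=\prod_i[l_i,u_i]=\mathrm{Shrink}([0,1]^n,\epsilon_1,\eta)$.

- **Procedure 2: shift.** Compute
$$B(t)=\prod_i\bigl([l_i,u_i]\cap J_i\bigr),\qquad\text{where } J_i=[(1-t)u_i,\ (1-t)l_i+t]. \tag{2}$$

- **Procedure 3: shrink again.** The endpoints of $B(t)$ are multiples of $\eta^2$. Compute $\mathrm{Shrink}(B(t),\epsilon_2,\eta^2)$.

The algorithm returns the profile obtained by applying Proposition 4 to the final box. Sections 5 to 8 establish the following.

**Theorem 5.** *In every one-dimensional polymatrix game, the algorithm finds an $(\epsilon^*+\delta)$-Nash, in time polynomial in the size of the game and $1/\delta$.*

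## 5 Proof Outline

We keep $t$ as a parameter until the end, so that the origin of $\epsilon^*$ is visible. There are three steps.

- **Analyze the shrinking procedure.** In Section 6 we show that, when shrinking stops, each remaining endpoint is held in place by some point of the box. Comparing the two points that hold an interval open restricts the possible widths.
- **Apply the shift.** In Section 7 we use the same points to show that $B(t)$ is safe, provided that $B$ has width at most $\frac t{1-t}$. We also show that $B(t)$ has width at most $\frac t{2-t}$.
- **Choose $t$.** In Section 8 we check that these two widths lie on opposite sides of the band in which shrinking can stall.

The players can be treated one at a time because no step enlarges the box. Narrowing the interval of one player only removes points that the others would have had to answer.

## 6 Analyzing the Shrinking Procedure

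**Definition 6.** A box is *$(\epsilon,\gamma)$-stuck* if it is $\epsilon$-safe, its endpoints are multiples of $\gamma$, and no move of size $\gamma$ leaves it $\epsilon$-safe.

We begin by finding the points that block the moves.

**Proposition 7.** *Let $B$ be $(\epsilon,\gamma)$-stuck, and suppose that $l_i<u_i$. There are $\mathbf x^-,\mathbf x^+\in B$ such that*
$$\max F_i^\epsilon(\mathbf x^-)<l_i+\gamma,\qquad \min F_i^\epsilon(\mathbf x^+)>u_i-\gamma .$$

*Proof.* Increasing $l_i$ by $\gamma$ gives a box $B'\subseteq B$ that is not $\epsilon$-safe. Every player other than $i$ has the same interval in both boxes, and so still satisfies Definition 2 in $B'$. Hence there is an $\mathbf x^-\in B'$ for which $F_i^\epsilon(\mathbf x^-)$ misses $[l_i+\gamma,u_i]$.

Since $B$ is safe, $F_i^\epsilon(\mathbf x^-)$ contains a point of $[l_i,l_i+\gamma)$. It is an interval that does not contain $l_i+\gamma$, so it lies entirely below $l_i+\gamma$. Decreasing $u_i$ gives $\mathbf x^+$ in the same way. ∎

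Any two points $\mathbf x$ and $\mathbf x'$ determine a $2\times2$ sub-game for player $i$. Let $a$ and $a'$ be pure best responses against $\mathbf x$ and $\mathbf x'$, respectively, and put
$$g=v_i(a,\mathbf x)-v_i(a',\mathbf x)\ge0,\qquad g'=v_i(a',\mathbf x')-v_i(a,\mathbf x')\ge0. \tag{3}$$
Her regrets then have the matching pennies pattern:

| | against $\mathbf x$ | against $\mathbf x'$ |
|---|:---:|:---:|
| $a$ | $0$ | $g'$ |
| $a'$ | $g$ | $0$ |

By mixing within this sub-game, she can answer nearby points with nearby signals.

**Proposition 8.** *Let $W>0$ and $\|\mathbf x-\mathbf x'\|_\infty\le W$. There are $s\in F_i^\epsilon(\mathbf x)$ and $s'\in F_i^\epsilon(\mathbf x')$ with $|s-s'|\le\max(0,\,1-2\epsilon/W)$.*

*Proof.* If $g\le\epsilon$ or $g'\le\epsilon$, then one of $a$ and $a'$ is an $\epsilon$-best response against both points, and we can take $s=s'$. So assume that $g,g'>\epsilon$.

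The mixture $\lambda a+(1-\lambda)a'$ is an $\epsilon$-best response against $\mathbf x$ when $\lambda\ge1-\epsilon/g$, and against $\mathbf x'$ when $\lambda\le\epsilon/g'$. If these ranges overlap, then again we can take $s=s'$. Otherwise the distance between them is
$$1-\frac\epsilon g-\frac\epsilon{g'}\ \le\ 1-\frac{4\epsilon}{g+g'}\ \le\ 1-\frac{2\epsilon}W ,$$
where the last step uses $g+g'\le2W$, which follows from (1). Signals lie in $[0,1]$, so the signals of two mixtures differ by no more than their values of $\lambda$. ∎

Combining the last two propositions shows where shrinking can stop.

**Proposition 9.** *If an $(\epsilon,\gamma)$-stuck box has width $W$, then $W\le\gamma$ or $\phi(W)>\epsilon-\gamma$.*

*Proof.* Suppose that $W>\gamma$, so that $W\ge2\gamma$. Choose $i$ with $u_i-l_i=W$, and take $\mathbf x^-$ and $\mathbf x^+$ from Proposition 7. Every point of $F_i^\epsilon(\mathbf x^+)$ exceeds every point of $F_i^\epsilon(\mathbf x^-)$ by more than $W-2\gamma\ge0$. Proposition 8 therefore gives $W-2\gamma<1-2\epsilon/W$. Multiplying by $W/2$ and rearranging gives $\phi(W)>\epsilon-\gamma W\ge\epsilon-\gamma$. ∎

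Since $\phi\le\frac18$, this confirms that shrinking alone suffices when $\epsilon\ge\frac18+\gamma$.

## 7 Applying the Shift

The next proposition makes precise the claim that a shift can be answered by a shift.

**Proposition 10.** *Let $0<t<1$ and $\epsilon\ge\phi(\frac t{2-t})$. Suppose that $\mathbf x=(1-t)\mathbf x'+t\mathbf z$ with $\mathbf x',\mathbf z\in[0,1]^n$. Then each player has an $\epsilon$-best response $\mathbf y$ against $\mathbf x'$, and an action $a$, such that*
$$\mathbf y(t)=(1-t)\cdot\mathbf y+t\cdot a$$
*is an $\epsilon$-best response against $\mathbf x$.*

*Proof.* Fix a player $i$, and take $a$, $a'$, $g$, and $g'$ as in (3). Since $v_i$ is affine in the signals,
$$g=-(1-t)g'+t\bigl(v_i(a,\mathbf z)-v_i(a',\mathbf z)\bigr).$$
Payoffs lie in $[0,1]$, so
$$g+(1-t)g'\le t. \tag{4}$$

If $g'\le\epsilon$, then take $\mathbf y=a$, which makes $\mathbf y(t)$ a best response against $\mathbf x$. If $g\le\epsilon$, then take $\mathbf y=a'$, which gives $\mathbf y(t)$ regret $(1-t)g\le\epsilon$.

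Otherwise, let $\theta=1-\epsilon/g'$ and $\mathbf y=\theta a'+(1-\theta)a$. The regret of $\mathbf y$ against $\mathbf x'$ is exactly $\epsilon$, and the regret of $\mathbf y(t)$ against $\mathbf x$ is $(1-t)\theta g$. The Cauchy–Schwarz inequality gives
$$\bigl(g+(1-t)g'\bigr)\Bigl(\frac1g+\frac{1-t}{g'}\Bigr)\ge(2-t)^2 .$$
Using (4), and then $\epsilon\ge\phi(\frac t{2-t})=\frac{t(1-t)}{(2-t)^2}$, we obtain
$$\frac\epsilon g+(1-t)\frac\epsilon{g'}\ \ge\ \frac{\epsilon(2-t)^2}t\ \ge\ 1-t .$$
This rearranges to $(1-t)\theta g\le\epsilon$. ∎

Every point of $B(t)$ is a shift of every point of $B$, including the blocking points of Proposition 7. At those points all of the $\epsilon$-best responses have extreme signals, so their shifts reach both sides of $J_i$.

**Proposition 11.** *Let $0<\gamma\le t<1$ and $\epsilon\ge\phi(\frac t{2-t})$. Let $B$ be an $(\epsilon,\gamma)$-stuck box of width at most $\frac t{1-t}$, and define $B(t)$ by (2). Then:*

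1. *$B(t)$ is a non-empty box of width at most $\frac t{2-t}$.*
2. *$B(t)$ is $(\epsilon+\gamma/t)$-safe.*

*Proof.* For the first claim, write $w_i=u_i-l_i$. The interval $J_i$ has length $t-(1-t)w_i\ge0$. It meets $[l_i,u_i]$, because $(1-t)u_i\le u_i$ and $l_i\le(1-t)l_i+t$. The intersection has length at most
$$\min\bigl(w_i,\ t-(1-t)w_i\bigr)\le\frac t{2-t}.$$

For the second claim, let $\kappa=\gamma/t$. Fix $\mathbf x\in B(t)$ and a player $i$, and let $F=F_i^{\epsilon+\kappa}(\mathbf x)$. Since $B$ is $\epsilon$-safe, $F$ meets $[l_i,u_i]$. Three intervals that meet pairwise have a common point, so it suffices to show that $F$ meets $J_i$. This is immediate if $l_i=u_i$, because then $l_i$ lies in both $F$ and $J_i$. So assume that $l_i<u_i$, and take $\mathbf x^-$ and $\mathbf x^+$ from Proposition 7.

For every $\mathbf x'\in B$ and every player $j$, the fact that $x_j\in J_j$ gives
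$$(1-t)x'_j\le x_j\le(1-t)x'_j+t .$$
So $\mathbf x=(1-t)\mathbf x'+t\mathbf z$ for some $\mathbf z\in[0,1]^n$, and Proposition 10 applies to $\mathbf x$ and $\mathbf x'$.

Write $J_i=[L,H]$, and note that $H\ge t$ and $1-L\ge t$. Taking $\mathbf x'=\mathbf x^-$ gives an $\epsilon$-best response against $\mathbf x$ whose signal is at most
$$(1-t)(l_i+\gamma)+t\le H+\gamma.$$
Move a fraction $\kappa$ of this strategy's probability to an action with signal $0$. The regret is now at most $\epsilon+\kappa$, and the signal is at most
$$(1-\kappa)(H+\gamma)\le H-\kappa t+\gamma=H .$$

Taking $\mathbf x'=\mathbf x^+$ gives an $\epsilon$-best response against $\mathbf x$ whose signal is at least $(1-t)(u_i-\gamma)\ge L-\gamma$. Move a fraction $\kappa$ of its probability to an action with signal $1$. The regret is now at most $\epsilon+\kappa$, and the signal is at least
$$(1-\kappa)(L-\gamma)+\kappa\ge L-\gamma+\kappa(1-L)\ge L .$$

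Thus the interval $F$ contains a point that is at most $H$ and a point that is at least $L$, and so it meets $J_i$. ∎

## 8 A Good Shift Exists

The shift takes width $\frac t{1-t}$ down to width $\frac t{2-t}$. Since $\phi$ is symmetric about $\frac12$, we want these two widths to sum to $1$. This happens at $t^*=1-1/\sqrt3$, where
$$\frac{t^*}{1-t^*}=\sqrt3-1,\qquad\frac{t^*}{2-t^*}=2-\sqrt3,\qquad E(t^*)=\frac{(\sqrt3-1)(2-\sqrt3)}2=\epsilon^* .$$
On $[\frac13,\frac12]$, both fractions lie in $[0,1]$ and have derivatives between $0$ and $4$. Moreover, $|\phi'|\le\frac12$ on $[0,1]$. Hence the rational $t$ used by the algorithm satisfies
$$E(t)\le\epsilon^*+2\eta. \tag{5}$$

*Proof of Theorem 5.* Procedure 1 returns an $(\epsilon_1,\eta)$-stuck box. By Proposition 9, its width $W$ satisfies either $W\le\eta$ or
$$\phi(W)>E(t)\ge\phi\Bigl(\frac t{1-t}\Bigr).$$
We have $\frac t{1-t}\ge\frac12$, and $\phi$ is decreasing on $[\frac12,1]$. So in both cases $W\le\frac t{1-t}$.

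We can therefore apply Proposition 11 with $\epsilon=\epsilon_1$ and $\gamma=\eta$. Since $\eta/t\le3\eta$, the box $B(t)$ is $\epsilon_2$-safe, and it is a valid input for Procedure 3.

Procedure 3 returns an $(\epsilon_2,\eta^2)$-stuck box of some width $W'\le\frac t{2-t}\le\frac12$. As $\phi$ is increasing on $[0,\frac12]$,
$$\phi(W')\le E(t)\le\epsilon_2-\eta^2 .$$
Proposition 9 now forces $W'\le\eta^2$. By Proposition 4 and (5), every player's regret in the output is at most
$$\epsilon_2+2\eta^2\le\epsilon^*+7\eta\le\epsilon^*+\delta .$$
The algorithm makes at most $n(N+N^2)$ moves, so the running time follows from Proposition 3. ∎

## 9 A Matching Lower Bound

We now show that $\epsilon^*$ cannot be improved, unless every problem in PPAD can be solved in polynomial time.

**Theorem 12.** *For every constant $0\le\epsilon<\epsilon^*$, finding an $\epsilon$-Nash of a one-dimensional polymatrix game is PPAD-complete. This holds even if each player has at most three actions and her payoff depends on at most two other players.*

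Membership in PPAD holds for all polymatrix games [4, 5]. For hardness we reduce from *Pure-Circuit*. An instance consists of nodes and gates, possibly forming cycles. The nodes within a gate are distinct, and each node is the output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ so that the following conditions hold.

- **NOT**, with input $u$ and output $v$. If $u\in\{0,1\}$, then $v=1-u$.
- **AND**, with inputs $u,v$ and output $w$. If $u=v=1$, then $w=1$. If $u=0$ or $v=0$, then $w=0$.
- **PURIFY**, with input $u$ and outputs $v,w$. At least one output lies in $\{0,1\}$. If $u\in\{0,1\}$, then $v=w=u$.

This problem is PPAD-complete [5].

**The parameters.** Since $\phi(2-\sqrt3)=\epsilon^*>\epsilon$, there is a rational $q\in(0,2-\sqrt3)$ with $\phi(q)>\epsilon$. Let $p=1-q$ and $\mu=pq-2\epsilon>0$. The bound $q<2-\sqrt3$ implies
$$p^2\ge2q,\qquad q\le\tfrac27. \tag{6}$$

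Every action in our game has signal $0$ or $1$. A player whose mixed strategy has signal $x$ has *bias* $s=2x-1$. Her *advantage* $\Delta$ is the best payoff among her actions with signal $1$, minus the best payoff among her actions with signal $0$. Her regret is at least $(1-x)\Delta$ when $\Delta>0$, and at least $x|\Delta|$ when $\Delta<0$. So in every $\epsilon$-Nash, for each $d>0$,
$$\Delta\ge d\ \Rightarrow\ s\ge1-\frac{2\epsilon}d,\qquad\qquad\Delta\le-d\ \Rightarrow\ s\le-\Bigl(1-\frac{2\epsilon}d\Bigr). \tag{7}$$

If $s'$ is the bias of another player and $|\lambda|+|c|=1$, then we can create a two-action player with advantage $\Delta=\lambda s'+c$. We pay her $\frac{1+\Delta}2$ for signal $1$ and $\frac{1-\Delta}2$ for signal $0$. These payoffs lie in $[0,1]$.

**The chains.** Each node $w$ is represented by a *chain* of $\lceil1/\mu\rceil$ players. The payoffs of the first player are determined by the gate that outputs $w$. Every later player has advantage equal to the bias of her predecessor.

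We write $\Delta_w$ for the advantage of the first player, and $x_w$ and $s_w$ for the signal and bias of the last. We decode $w$ as $1$ if $s_w\ge p$, as $0$ if $s_w\le-p$, and as $\bot$ otherwise.

**Proposition 13.** *In every $\epsilon$-Nash, node $w$ decodes to $1$ if $\Delta_w\ge q$, and to $0$ if $\Delta_w\le-q$.*

*Proof.* For $d\in[q,p]$ we have $d(1-d)\ge pq=2\epsilon+\mu$, and so
$$1-\frac{2\epsilon}d\ge d+\frac\mu d\ge d+\mu .$$
Suppose that $\Delta_w\ge q$. By (7) and induction, the $k$th player of the chain has bias at least $\min(p,\,q+k\mu)$. The last player therefore has bias at least $p$. The other case is symmetric. ∎

*Proof of Theorem 12.* We specify the first player of each chain, and check each gate using Proposition 13.

For a **NOT** gate, set $\Delta_v=-s_u$. The gate is satisfied because $p\ge q$.

For a **PURIFY** gate, set
$$\Delta_v=p\,s_u+q,\qquad\Delta_w=p\,s_u-q .$$
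If $s_u\ge0$ then $v$ decodes to $1$, and if $s_u\le0$ then $w$ decodes to $0$. So one output always lies in $\{0,1\}$. If $s_u\ge p$, then both advantages are at least $p^2-q\ge q$, by (6), and both outputs decode to $1$. Symmetrically, if $s_u\le-p$ then both decode to $0$.

For an **AND** gate, the first player of the chain for $w$ has three actions:

| action | signal | payoff |
|:---:|:---:|:---:|
| $a_1$ | $1$ | $(x_u+x_v)/2$ |
| $a_2$ | $0$ | $1-x_u/2$ |
| $a_3$ | $0$ | $1-x_v/2$ |

These payoffs lie in $[0,1]$, and they give
$$\Delta_w=\min\Bigl(x_u+\frac{x_v}2,\ x_v+\frac{x_u}2\Bigr)-1 .$$
If both inputs decode to $1$, then $x_u,x_v\ge1-\frac q2$, and so $\Delta_w\ge\frac12-\frac{3q}4\ge q$. If one input decodes to $0$, then its signal is at most $\frac q2$, and so $\Delta_w\le\frac q2-\frac12\le-q$. In both cases the last inequality follows from $q\le\frac27$.

Every payoff is an affine function of the signals of at most two other players, so the game is a one-dimensional polymatrix game. Each node uses a constant number of players, and every $\epsilon$-Nash decodes to a solution of the Pure-Circuit instance. ∎

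## 10 Well-supported Equilibria

The same tools extend the two-action $\frac13$-WSNE algorithm of [5] to all one-dimensional games. Here one round of shrinking is enough, followed by a move to the centre of the box.

**Theorem 14.** *In every one-dimensional polymatrix game, a $(\frac13+\delta)$-WSNE can be found in time polynomial in the size of the game and $1/\delta$.*

*Proof.* Let $G_i(\mathbf x)$ be the convex hull of the signals of the *pure* $\frac13$-best responses of player $i$ against $\mathbf x$. In this proof, a box is called safe if it satisfies Definition 2 with $G_i$ in place of $F_i^\epsilon$.

The interval $G_i(\mathbf x)$ meets $[l_i,u_i]$ exactly when some pure $\frac13$-best response has signal at least $l_i$, and some pure $\frac13$-best response has signal at most $u_i$. We can therefore test safety with the linear programs of Section 4. We replace $Y_i$ first by the actions with signal at least $l_i$, and then by the actions with signal at most $u_i$.

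Shrink the cube with step $\gamma=1/\lceil1/\delta\rceil$. Let $B$ be the resulting box and let $\mathbf m$ be its centre. We claim that each $G_i(\mathbf m)$ contains a point within distance $\gamma/2$ of $m_i$. If $u_i-l_i\le\gamma$, then this follows from safety.

Suppose instead that $u_i-l_i\ge2\gamma$. The proof of Proposition 7 used only that the sets $F_i^\epsilon(\mathbf x)$ are closed intervals, so it provides points $\mathbf x^-$ and $\mathbf x^+$ for $G_i$. We have $\mathbf m=\frac12\mathbf x^-+\frac12\mathbf z$, where $\mathbf z=2\mathbf m-\mathbf x^-\in B$. Inequality (4), with $\mathbf x=\mathbf m$, $\mathbf x'=\mathbf x^-$, and $t=\frac12$, gives $2g+g'\le1$.

Hence $g\le\frac13$ or $g'\le\frac13$, and so some action is a $\frac13$-best response against both $\mathbf m$ and $\mathbf x^-$. By the choice of $\mathbf x^-$, its signal is less than $l_i+\gamma\le m_i$. Likewise, $\mathbf x^+$ gives a pure $\frac13$-best response against $\mathbf m$ whose signal is greater than $u_i-\gamma\ge m_i$. Thus $m_i\in G_i(\mathbf m)$, which proves the claim.

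Now let each player $i$ mix her pure $\frac13$-best responses against $\mathbf m$ so that her signal is within $\gamma/2$ of $m_i$. By (1), every action that is played has regret at most $\frac13+\gamma$. ∎

Finding an $\epsilon$-WSNE of a two-action polymatrix game is PPAD-hard for every $\epsilon<\frac13$ [5, Theorem 4.3]. So $\frac13$ is the threshold for one-dimensional games, whatever the number of actions.

## 11 Conclusion

For one-dimensional polymatrix games, the intractability threshold is $\frac{3\sqrt3-5}2$ for $\epsilon$-Nash and $\frac13$ for $\epsilon$-WSNE. We have not classified the problems at the thresholds themselves.

Our lower bound uses a third action only in the AND gate, and the other players cannot distinguish that action from the second one. We were unable to remove it. For games with exactly two actions, the range between $2\sqrt{73}-17$ and $\epsilon^*$ therefore remains open.

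For unrestricted polymatrix games, the threshold for $\epsilon$-Nash now lies between $\epsilon^*$ and $\frac12$. The arguments behind Propositions 8 and 10 compare only two profiles at a time, and do not depend on the dimension of the signals. One-dimensionality is needed in Propositions 7 and 11, where two blocking points control a whole interval. An extension to higher dimensions would have to handle more blocking points at once.
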